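\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{{\R^d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\allowdisplaybreaks[3]

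\title{Vlasov scaling of birth-and-death dynamics in~continuum to all orders and for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Vlasov-type scaling of infinite birth-and-death systems in $\X$ whose rates are smooth, possibly unbounded functions of finitely many local averages. No smallness or monotonicity is assumed. We prove that the rescaled correlation functions have an asymptotic expansion to all orders in the uniform norm, and that the $n$-th truncated function is of order $\eps^{n-1}$. The expansion holds on every bounded time interval. It holds up to times $e^{c/\eps}$ if the solution of the Vlasov equation tends to a linearly stable state. It holds for all times, and for a stationary measure, if this state also satisfies a geometric condition of Toom type. For a class of bistable dynamics we show that this condition is necessary and that the exponential time scale is sharp.
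\end{abstract}

\section{Introduction}

A spatial birth-and-death dynamics is a Markov evolution of a locally finite, and usually infinite, configuration $\ga\subset\X$. Points appear and disappear at rates determined by their surroundings. In many models of ecology and statistical physics the surroundings enter through the local sums $(a*\ga)(x)=\sum_{y\in\ga}a(x-y)$, where $a$ is a vector of kernels. The Vlasov-type scaling of \cite{FKK10} makes such a system dense and its interaction weak. It leads to the generator
\begin{align}
(L_\eps F)(\ga)=&\sum_{x\in\ga}D\bigl(\eps(a*(\ga\setminus x))(x)\bigr)\,[F(\ga\setminus x)-F(\ga)]\notag\\
&+\eps^{-1}\int_\X B\bigl(\eps(a*\ga)(x)\bigr)\,[F(\ga\cup x)-F(\ga)]\,dx.\label{gen}
\end{align}
After a dilation of space, this is a system with density of order one and interaction range of order $\eps^{-1/d}$. As $\eps\to0$, the measure $\eps\ga_t$ is expected to follow the Vlasov equation
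\begin{equation}\label{V}
\partial_t\rho_t=B(a*\rho_t)-\rho_t\,D(a*\rho_t).
\end{equation}

Finkelshtein, Kondratiev and Kutoviy \cite{FKK12} justified this limit for a general class of rates by semigroup methods. Their conditions require the mortality to dominate both the interaction and the births. For the Glauber dynamics with potential $\phi$ and activity $z$, they need $z\exp\{C\int\phi\}<C/2$ for some $C>1$. They obtain weak* convergence of the correlation functions and leave convergence in norm open, apart from the model treated in \cite{FKKGl}. Two-component systems were studied in a similar way in \cite{FrK}. Scales of Banach spaces give convergence in norm without smallness, but only on a limited time interval \cite{FKKoz,FKKK}. Laws of large numbers are also known for finite populations \cite{FM} and for some infinite lattice systems \cite{DOPT,MOP}.

Applications ask for more. Equation \eqref{V} ignores spatial correlations, and these are often the object of interest. Ecologists therefore expand the correlation functions in powers of $\eps$, taking the $n$-th truncated function to be of order $\eps^{n-1}$ \cite{OC,Ova,Cor}. The expansion is formal, and it is frequently used at $t=\infty$, see e.g.\ \cite{Fin}. For $N$ exchangeable particles with mean-field interaction, expansions and cumulant bounds of this kind have been proved \cite{PPS,Due,CST,KJ}, in some cases uniformly in time \cite{DT,BD}. An infinite spatial system has an additional difficulty. At every moment it is far from $\rho_t$ in some regions of space, and such regions may grow.

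In the present paper we prove the expansion for infinite systems and study how long it remains valid. Let $k^{(n)}_{\eps,t}$ be the correlation functions of the dynamics started from a Poisson measure. Theorem~\ref{main} states that, for all $n$ and $J$,
\[
\sup_{t\in I}\Bigl\|\eps^nk^{(n)}_{\eps,t}-\rho_t^{\otimes n}-\sum_{p=1}^{J-1}\eps^pr^{(n)}_{p,t}\Bigr\|_{L^\infty}=O(\eps^J),
\]
and that the $n$-th truncated function is $O(\eps^{n-1})$ in the same sense. The interval $I$ depends only on properties of \eqref{V}. Any bounded interval is allowed. If $\rho_t$ tends to a linearly stable constant $q$, one may take $I=[0,e^{c/\eps}]$. If $q$ is moreover \emph{eroding}, meaning that it can be restored from each of several half-spaces with no common point, one may take $I=[0,\infty)$. In that case there is also a stationary measure with an expansion of the same form (Theorem~\ref{stat}). For example, the expansion is uniform in time for the Glauber dynamics with a positive definite potential, at every activity. To our knowledge, the expansion has not been proved before for any infinite interacting birth-and-death system in continuum.

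Linear stability alone is not enough. For a class of bistable rates, Theorem~\ref{bist} shows that one of the two stable states is eroding, while the other is destroyed by time $e^{C/\eps}$. Near the second state the formal expansion exists and has bounded coefficients, but at large times even its leading term is wrong.

The process is built from Poisson noise, in the spirit of \cite{GK}. We compare it with a random density which solves \eqref{V} up to an error that is small outside a sparse set of space-time cells. Toom's theorem on noisy cellular automata \cite{Toom} then controls the exceptional regions. Comparing a particle system with its kinetic equation block by block is a classical idea, see \cite{BG,DN,BiD}. The expansion is derived from a triangular hierarchy for centred moments, related to those of \cite{DOPT,PPS}. We keep a few tagged particles uncentred, and this is what yields the uniform norm.

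Our kernels are smooth and compactly supported, which is more than \cite{FKK12} requires, and our initial states are Poisson. We do not prove that the stationary measure is unique or attracting at fixed $\eps$. For general rates we do not know a condition for uniformity in time that is both necessary and sufficient.

Section~\ref{s2} contains the notation, the assumptions and Toom's theorem. In Section~\ref{s3} we construct the process and estimate its noise. Section~\ref{s4} is devoted to the expansion, the stationary equation and the examples.

\section{Basic facts and notation}\label{s2}

Let $\Gamma$ be the space of locally finite subsets of $\X$, $d\ge1$, with the vague topology. We identify a configuration with the sum of the Dirac masses at its points, and a function with the measure having it as a density. For a signed measure $\xi$ we write $\xi(\varphi)=\int\varphi\,d\xi$.

Let $\ga^{(n)}$ be the set of ordered $n$-tuples $\bx=(x_1,\dots,x_n)$ of distinct points of $\ga$. The correlation functions $k^{(n)}$ of a random configuration are defined by $\E\sum_{\bx\in\ga^{(n)}}\Phi(\bx)=\int\Phi\,k^{(n)}d\bx$. The rescaled functions $r^{(n)}$ and their truncated versions $g^{(n)}$ are given by
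\[
r^{(n)}=\eps^nk^{(n)},\qquad r^{(n)}(\bx)=\sum_{\pi}\prod_{S\in\pi}g^{(|S|)}\bigl((x_i)_{i\in S}\bigr),
\]
where $\pi$ runs over the partitions of $\{1,\dots,n\}$.

For $v\in\Z^d$ put $Q_v=v+[0,1)^d$ and $Q_v^+=v+[-2,2]^d$. The \emph{cell} $(v,l)$, $l\in\N_0$, is the set $Q_v\times[l,l+1)$. We use the norms and seminorms
\[
\|\varphi\|_N=\sum_{|\alpha|\le N}\|\partial^\alpha\varphi\|_{L^1},\qquad
[\xi]_v=\sup\bigl\{|\xi(\varphi)|:\ \supp\varphi\subset Q_v^+,\ \|\varphi\|_{C^{d+1}}\le1\bigr\}.
\]
The Sobolev inequality and a partition of unity give
\begin{equation}\label{sob}
\sum_v\|\varphi\|_{C^N(Q_v^+)}\le C\|\varphi\|_{N+d},\qquad
|\xi(\varphi)|\le C\sum_v\|\varphi\|_{C^{d+1}(Q_v^+)}[\xi]_v.
\end{equation}
Positive constants $c,C$ may change from line to line. They do not depend on $\eps$ unless this is stated. The following assumption is in force throughout.

\begin{assumption}\label{A}
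The kernels $a=(a_1,\dots,a_\ell)$ are non-negative, of class $C^\infty$, and supported in the unit ball. The functions $B,D\in C^\infty(\R_+^\ell)$ satisfy $B\ge0$ and $D\ge m>0$. They and each of their derivatives grow at most exponentially. Moreover, either $B$ is bounded, or
\begin{equation}\label{logi}
B(u)\le C(1+|u|),\qquad D(u)\ge cu_1,\qquad a_1(0)>0.
\end{equation}
\end{assumption}

Any compact support can be brought into the unit ball by changing the unit of length. For smooth kernels of this kind, the assumption covers the models considered in \cite{FKK12}.

\begin{example}[Glauber-type dynamics]
Let $a=\phi\ge0$ be an even potential, and let $z>0$, $s\in[0,1]$. Take $B(u)=ze^{(s-1)u}$ and $D(u)=e^{su}$.
\end{example}

\begin{example}[Bolker--Dieckmann--Law--Pacala model]
Let $a=(a^-,a^+)$ with $a^-(0)>0$. Take $B(u)=\kappa+\varkappa^+u_2$ and $D(u)=m+\varkappa^-u_1$, where $m,\varkappa^->0$ and $\kappa,\varkappa^+\ge0$ are arbitrary.
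\end{example}

We now recall Toom's theorem. A random set $\mathcal F\subset\Z^d\times\N_0$ is \emph{$p$-sparse} if $\PP(A\subset\mathcal F)\le p^{|A|}$ for every finite $A$. Let $S_1,\dots,S_k$ be finite non-empty subsets of $\Z^d$. Define $\omega(v,l)\in\{0,1\}$ by $\omega(\cdot,0)=0$ and by the following rule for $l\ge1$. We set $\omega(v,l)=0$ if and only if $(v,l)\notin\mathcal F$ and $\omega(\cdot,l-1)$ vanishes on at least one of the sets $v+S_i$.

\begin{theorem}[Toom \cite{Toom}]\label{toom}
Suppose that the convex hulls of $S_1,\dots,S_k$ have no common point. Then the supremum of $\PP(\omega(v,l)=1)$ over all $(v,l)$ and all $p$-sparse $\mathcal F$ tends to zero as $p\to0$.
\end{theorem}

This improves itself to
\begin{equation}\label{toomp}
\PP(\omega(v,l)=1)\le Cp.
\end{equation}
Indeed, choose $p_0$ for which the supremum is at most $1/2$. The union of $N=\lfloor p_0/p\rfloor$ independent copies of $\mathcal F$ is $Np$-sparse, and $\omega$ increases with $\mathcal F$. Hence $\PP(\omega(v,l)=0)^N\ge1/2$.

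\section{Non-equilibrium evolutions}\label{s3}

\subsection{Construction of the process}

Fix a bounded Borel function $\rho_0\ge0$, and let $\ga_0$ be a Poisson configuration with intensity $\eps^{-1}\rho_0$. Take an independent Poisson process of \emph{proposals} $(x,s,\vartheta)\in\X\times(0,\infty)^2$ with intensity $\eps^{-1}$. To each initial point and each proposal attach an independent unit Poisson process of \emph{death points} $(t,\vartheta')\in(0,\infty)^2$. We call $\vartheta$ and $\vartheta'$ heights. Put
\[
\nu_t=\eps\ga_t,\qquad u_t=a*\nu_t+\chi_t.
\]
A proposal is accepted, and a particle is born at $x$ at time $s$, if $\vartheta\le B(u_{s-}(x))$. A particle at $x$ dies at its first subsequent death point with $\vartheta'\le D(u_{t-}(x)-\eps a(0))$.

The generator \eqref{gen} corresponds to $\chi=0$. We also need the field
\[
\chi_t=\eps\sum_{i:\,s_i\le t}a(\cdot-x_i)
\]
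of $n\le\eps^{-1/2}$ immortal particles, which are planted at $x_1,\dots,x_n$ at times $s_1,\dots,s_n$ and are not counted in $\ga_t$. The corresponding expectation is $\E^{\bx,\bs}$. This field and all its derivatives are $O(\sqrt\eps)$. Propositions~\ref{exist}, \ref{quiet}, \ref{conc} and~\ref{mom} hold with planted particles, uniformly in $n$, $\bx$ and $\bs$.

We compare $\nu_t$ with the random density $\sigma_t$ driven by the same field:
\begin{equation}\label{sigma}
\partial_t\sigma_t=B(u_t)-\sigma_tD(u_t),\qquad\sigma_0=\rho_0.
\end{equation}
The \emph{load} of a cell is
\[
X(v,l)=\sup_{t\in[l,l+1]}\nu_t(Q_v)+\eps\,\#\{\text{births in the cell}\}+\sup_{Q_v\times[l,l+1]}\sigma.
\]

\begin{lemma}\label{lyap}
Let $w>0$ be integrable, with $w(x)\le e^{|x-y|}w(y)$ for all $x,y$. If $\nu=\eps\ga$ is finite and $u=a*\nu+\chi$, then
\[
4\int wB(u)\,dx-\frac12\int wD(u-\eps a(0))\,d\nu\le C\int w\,dx-\frac m4\,\nu(w).
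\]
The same holds for a bounded density $\nu\ge0$, with $\eps=0$ and $\chi=0$.
\end{lemma}

\begin{proof}
This is clear for bounded $B$. Under \eqref{logi}, the first term is at most $C\int w\,dx+C\nu(w)$. Tile $\X$ by equal cubes $\Delta$ so small that $a_1\ge c$ on $\Delta-\Delta$. Then, for any $K$,
\[
\int wD(u-\eps a(0))\,d\nu\ge c\sum_\Delta\Bigl(\inf_\Delta w\Bigr)\nu(\Delta)\bigl(\nu(\Delta)-\eps\bigr)\ge K\nu(w)-C_K\int w\,dx.\qedhere
\]
\end{proof}

If we keep only the initial points and proposals in a bounded set $\La$, the rules above define a finite process. It does not explode, because $B$ grows at most linearly.

\begin{proposition}\label{exist}
As $R\to\infty$ along integers, the processes in $\La=[-R,R]^d$ almost surely stabilize on every bounded space-time region. The limit is translation covariant. There is $\theta>0$ such that, for every finite set $A$ of cells and all $\eps\le1$,
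\begin{equation}\label{load}
\E\exp\Bigl\{\frac\theta\eps\sum_{(v,l)\in A}X(v,l)\Bigr\}\le e^{C|A|/\eps}.
\end{equation}
\end{proposition}

\begin{proof}
We first prove \eqref{load} in a bounded $\La$, with constants independent of $\La$. Let $\beta=\min(1,m/8)$ and
\[
w_t(x)=\theta_0\sum_{(v,l)\in A}e^{-\beta(|x-v|+|t-l|)},
\]
where $\theta_0$ is so small that $w\le1/2$ for all $A$. Put
\[
Z_t=\sum_{\text{births }(x,s),\ s\le t}w_s(x)+\frac m8\int_0^t\ga_s(w_s)\,ds.
\]
We have $e^{2w}-1\le4w$, $1-e^{-w}\ge w/2$ and $\partial_tw\le mw/8$. By Lemma~\ref{lyap},
\[
\exp\Bigl\{\ga_t(w_t)+Z_t-\frac C\eps\int_0^t\!\!\int w_s\,dx\,ds\Bigr\}
\]
is a supermartingale. Since $\ga_0$ is Poisson, it follows that $\E\exp\{\ga_0(w_0)+Z_\infty\}\le e^{C|A|/\eps}$.

For $l\ge1$, the first term of $X(v,l)$ is at most $\int_{l-1}^l\nu_s(Q_v)\,ds$ plus $\eps$ times the number of births in $Q_v\times[l-1,l+1]$. For $l=0$ we use $\nu_0(Q_v)$ in place of the integral. Furthermore,
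\[
\sigma_t(x)\le\rho_0(x)+C\int_0^te^{-m(t-s)}\bigl(1+\nu_s(Q_v^+)\bigr)\,ds,\qquad x\in Q_v.
\]
Hence $\sum_AX\le C|A|+C\eps(\ga_0(w_0)+Z_\infty)$, which gives \eqref{load}.

Now fix $\eps$ and $T$, and let the constants depend on them. Compare the processes in two bounded sets containing $[-R,R]^d$. Call two cubes $Q_v$ adjacent if their distance is at most $1$. Inside $[-R,R]^d$, the first discrepancy in a cube occurs at a birth or death of one of the processes, and it is preceded by a discrepancy in an adjacent cube. Suppose that the processes differ in a fixed cube before time $T$. Then a self-avoiding chain of $2k$ adjacent cubes starts there, with $k=\lfloor cR\rfloor$, along which such events occur at decreasing times. There are at most $C^k$ such chains.

Call a cube heavy if the loads of both processes in it and in the adjacent cubes, up to time $T$, add up to more than $K$. By \eqref{load} and the Cauchy--Schwarz inequality, $k$ given cubes are all heavy with probability at most $e^{-(cK-C)k}$. In a cube which is not heavy, each event is a proposal of height at most $C_K$, or a death point of height at most $C_K$ attached to such a proposal or to an initial point. The times of these points have bounded intensity on $[0,T]$ and are independent in different cubes. They therefore occur in a prescribed order in $k$ given cubes with probability at most $C_K^k/k!$.

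Taking $K$ large, we see that the probability of a discrepancy is exponentially small in $R$. This proves stabilization. It also shows that shifting the boxes does not change the limit, which gives covariance. Fatou's lemma extends \eqref{load} to the limit.
\end{proof}

From now on $\ga_t$ denotes this limit. By \eqref{load} and Jensen's inequality,
\begin{equation}\label{expmom}
\E\,e^{KX(v,l)}\le C_K\qquad\text{for }\eps\le\theta/K.
\end{equation}

\begin{lemma}\label{palm}
For every $n$, all small $\eps$, all $t$ and all measurable $Z\ge0$, the process with $\chi=0$ satisfies
\[
\E\,\eps^n\!\!\sum_{\bx\in\ga_t^{(n)}}\!Z(\bx,\ga_t\setminus\bx)\le C_n\int\sup_{\bs}\bigl(\E^{\bx,\bs}Z(\bx,\ga_t)^2\bigr)^{1/2}d\bx.
\]
In particular, $r^{(n)}_{\eps,t}$ exists and is bounded by $C_n$.
\end{lemma}

\begin{proof}
Apply the multivariate Mecke formula \cite{LP} to the initial points and proposals from which the particles $x_i$ arise. If the added points are accepted and survive until time $t$, the other particles evolve until $t$ as the process with $\bx$ planted at the birth times $\bs$. This is so in each bounded $\La$, hence also in the limit. The planted process does not depend on the heights and death points of the added points, so these can be integrated out. An initial point contributes the weight $\rho_0(x_i)$. A proposal contributes $B(u_{s_i-}(x_i))\,ds_i$. Survival contributes a factor at most $e^{-m(t-s_i)}$. It remains to use the Cauchy--Schwarz inequality and \eqref{expmom}.
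\end{proof}

\subsection{Estimates of the noise}

Fix $M\ge\sup\rho_0$ with $\theta M\ge C+1$, where $\theta$ and $C$ are as in \eqref{load}. Given $\eta>0$, call a cell $(v,l)$ \emph{quiet} if
\[
X(v,l)\le M\qquad\text{and}\qquad\sup_{t\in[l,l+1]}[\nu_t-\sigma_t]_v\le\eta.
\]

\begin{proposition}\label{quiet}
For every $\eta>0$ there is $c>0$ such that, for small $\eps$, the set of cells which are not quiet is $e^{-c/\eps}$-sparse.
\end{proposition}

\begin{proof}
Define a signed measure $\M$ on $\X\times[0,\infty)$ as follows. At time $0$ it equals $\nu_0-\rho_0$. At positive times it consists of a mass $\eps$ at each birth and a mass $-\eps$ at each death, minus the compensator $[B(u_t)\,dx-D(u_t-\eps a(0))\,\nu_t(dx)]\,dt$. Put $\mathcal E_t=[D(u_t)-D(u_t-\eps a(0))]\,\nu_t$.

Let $\varphi$ be a test function for $[\,\cdot\,]_v$, and let $t\in[l,l+1]$. For an integer $T_0$ put $t_0=\max(l-T_0,0)$ and $\varphi_s=\varphi\exp\{-\int_s^tD(u_\tau)\,d\tau\}$. By \eqref{sigma}, pathwise,
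\begin{equation}\label{duh}
(\nu_t-\sigma_t)(\varphi)=(\nu_{t_0}-\sigma_{t_0})(\varphi_{t_0})+\int_{\X\times[t_0,t]}\varphi_s\,d\M+\int_{t_0}^t\mathcal E_s(\varphi_s)\,ds,
\end{equation}
where the first term is omitted if $t_0=0$.

Suppose that all loads within distance $T_0+5$ of $(v,l)$, in the maximum norm, are at most $M$. The first term in \eqref{duh} is then at most $CMe^{-mT_0}$, and we fix $T_0$ so that this is less than $\eta/3$. The last term is $O(\eps)$. In the middle term, the Lipschitz constant of $(x,s)\mapsto\varphi_s(x)$ and the total variation of $\M$ on its support are bounded by $C(M,T_0)$. Approximate this function by a step function on a fixed, sufficiently fine space-time grid. We obtain $\eta'>0$ and a subdivision of the unit cubes into small cubes $\Delta$ such that the middle term is less than $\eta/3$ unless
\begin{equation}\label{incr}
\sup_{s\in[l',l'+1)}\bigl|\M(\Delta\times[l',s])\bigr|>\eta'
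\end{equation}
for a nearby cell $(v',l')$ and some $\Delta\subset Q_{v'}$.

Thus, within bounded distance of any cell that is not quiet, there is a cell of one of two kinds. In a cell of the first kind the load exceeds $M$. In a cell of the second kind \eqref{incr} holds, while $\nu_s(Q_{v'}^+)\le5^dM$ throughout $[l',l'+1)$. By \eqref{load}, $k$ given cells are all of the first kind with probability at most $e^{-k/\eps}$.

For $k$ given cells of the second kind, choose a cube $\Delta$ and a sign in each. Stop the corresponding signed martingale when it exceeds $\eta'$, or when $\nu_s(Q^+_{v'})$ exceeds $5^dM$. The stopped martingales have no common jumps. Each has jumps of size $\eps$ at a rate at most $C/\eps$, and their values at time $0$ are independent centred Poisson variables multiplied by $\eps$. Their sum $\Sigma$ therefore satisfies $\E\,e^{\lambda\Sigma/\eps}\le e^{C\lambda^2k/\eps}$ for $0<\lambda\le1$. With $\lambda$ small, this gives $\PP(\Sigma\ge k\eta')\le e^{-ck/\eps}$.

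If no cell of $A$ is quiet, we find in this way at least $c|A|$ distinct cells of the same kind. These cells, cubes and signs can be chosen in at most $C^{|A|}$ ways, and the proposition follows.
\end{proof}

\section{Scalings}\label{s4}

\subsection{The Vlasov equation and the main result}

We solve \eqref{V} pointwise, in the space of bounded non-negative Borel functions. Local solutions exist and are unique. Lemma~\ref{lyap}, applied to the translates of $e^{-|x|}$, bounds $a*\rho_t$ uniformly in time. Since $D\ge m$, the solutions are global and are bounded in terms of $\sup\rho_0$.

Put $\bar u_t=a*\rho_t$ and $V_t=\nabla B(\bar u_t)-\rho_t\nabla D(\bar u_t)$. The linearization of \eqref{V} is
\[
A_tf=-D(\bar u_t)f+V_t\cdot(a*f).
\]
For a constant solution $\rho_t\equiv q$ we write $A_q$, $D_q$ and $V_q$.

\begin{definition}\label{def}
A constant solution $q$ of \eqref{V} is \emph{stable} if $\operatorname{Re}V_q\cdot\hat a<D_q$ everywhere, where $\hat a$ is the Fourier transform. It is \emph{eroding} if for every $M$ there are $\delta>0$ and closed half-spaces $H_1,\dots,H_k\subset\X$ with no common point such that, for each $i$,
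\[
\lim_{t\to\infty}\ \sup\bigl\{|\tilde\rho_t(0)-q|:\ 0\le\tilde\rho_0\le M,\ \ |\tilde\rho_0-q|\le\delta\text{ on }tH_i\bigr\}=0.
\]
Here $\tilde\rho$ is the solution of \eqref{V} with initial value $\tilde\rho_0$.
\end{definition}

A state which attracts all solutions, uniformly on bounded sets, is eroding. So is a state which invades all others at a positive speed in two opposite directions. Example~\ref{maj} below has neither property.

\begin{theorem}\label{main}
Let Assumption~\ref{A} hold. Start the dynamics \eqref{gen} from the Poisson measure with intensity $\eps^{-1}\rho_0$, and let $\rho_t$ solve \eqref{V}. There are functions $r^{(n)}_{p,t}\in L^\infty$, independent of $\eps$, with $r^{(n)}_{0,t}=\rho_t^{\otimes n}$, such that for all $n,J\ge1$ and all sufficiently small $\eps$
\begin{gather}
\sup_{t\in I}\Bigl\|r^{(n)}_{\eps,t}-\sum_{p=0}^{J-1}\eps^pr^{(n)}_{p,t}\Bigr\|_{L^\infty}\le C_{n,J}\,\eps^J,\label{expn}\\
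\sup_{t\in I}\bigl\|g^{(n)}_{\eps,t}\bigr\|_{L^\infty}\le C_n\,\eps^{n-1}\label{trunc}
\end{gather}
in each of the following cases.
\begin{enumerate}
\item[\rm(a)] $I=[0,T]$, where $T<\infty$ is arbitrary.
\item[\rm(b)] $\rho_t$ converges uniformly to a stable constant $q$, and $I=[0,e^{c/\eps}]$ for some $c>0$ independent of $n$ and $J$.
\item[\rm(c)] $\rho_t$ converges uniformly to a stable and eroding constant $q$, and $I=[0,\infty)$.
\end{enumerate}
In cases {\rm(b)} and {\rm(c)} each coefficient is bounded uniformly in $t\ge0$.
\end{theorem}

\begin{remark}
Let $B$ be bounded and put $C_0=\max(\sup\rho_0,\sup B/m)$. Then $\ga_t$ is contained in the Poisson configuration obtained with the constant rates $\sup B$ and $m$. Hence the Ruelle bound $r^{(n)}_{\eps,t}\le C_0^n$ holds, and $\rho_t\le C_0$. It follows from \eqref{expn} that, for every $C>C_0$,
\[
\lim_{\eps\to0}\ \sup_{t\in I}\ \sup_n\ C^{-n}\bigl\|r^{(n)}_{\eps,t}-\rho_t^{\otimes n}\bigr\|_{L^\infty}=0.
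\]
This is convergence in the norm of the space $\mathcal K_C$ of \cite{FKK12}. For these rates and initial states, it answers the question raised in the last remark of that paper.
\end{remark}

We begin the proof with the linear theory. Let $P(t,s)$ be the propagator of $A_t$ on $L^\infty$, and let $P^*(t,s)$ be its pre-adjoint on $L^1$.

\begin{lemma}\label{lin}
There is $\lambda>0$ such that, for every $N$,
\begin{equation}\label{prop}
\|P^*(t,s)\varphi\|_N\le C_Ne^{-\lambda(t-s)}\|\varphi\|_N
\end{equation}
for $s\le t\le T$ in case {\rm(a)}, and for all $s\le t$ in cases {\rm(b)} and {\rm(c)}. The same holds when $P^*$ acts on one variable of a function of several variables. If $q$ is stable and $\sup|\tilde\rho_0-q|$ is small, then
\begin{equation}\label{loc}
\sup|\tilde\rho_t-q|\le Ce^{-\lambda t}\sup|\tilde\rho_0-q|.
\end{equation}
\end{lemma}

\begin{proof}
For stable $q$, the operator $e^{tA_q}-e^{-tD_q}$ is a convolution whose symbol is $e^{-tD_q}(e^{tV_q\cdot\hat a}-1)$. Since $\hat a$ is a Schwartz function, the symbol decays exponentially in the Sobolev space $H^d$. The kernel therefore decays exponentially in $L^1$. Duhamel's formula and Gronwall's inequality give \eqref{loc}. They also give \eqref{prop} for $N=0$, because $\|A_t-A_q\|\to0$. In case (a) the bound for $N=0$ is immediate.

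Next, with $\check a(x)=a(-x)$,
\[
P^*(t,s)\varphi=e^{-\int_s^tD(\bar u)}\varphi+\sum_{i=1}^\ell\int_s^te^{-\int_s^\tau D(\bar u)}\,\check a_i*\bigl(V_{\tau,i}\,P^*(t,\tau)\varphi\bigr)\,d\tau.
\]
All spatial derivatives of $\bar u$ are bounded. Hence the multiplier in the first term decays exponentially in every $C^N$. Each derivative of the second term is an operator on $L^1$ with exponentially small norm. This proves \eqref{prop} with a smaller $\lambda$, and Fubini's theorem allows additional variables.
\end{proof}

\subsection{Concentration}

Put $\zeta_t=\nu_t-\rho_t$.

\begin{proposition}\label{conc}
In each case of Theorem~\ref{main} and for every $\delta>0$ there is $c>0$ such that, for small $\eps$,
\[
\PP\bigl([\zeta_t]_v>\delta\bigr)\le e^{-c/\eps},\qquad v\in\Z^d,\ t\in I.
\]
In case {\rm(b)} the interval is $I=[0,e^{c/\eps}]$ with this $c$.
\end{proposition}

\begin{proof}
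By Proposition~\ref{quiet}, it suffices to prove such a bound for the event $\sup_{Q_v}|\sigma_t-\rho_t|>C\delta$, where $\delta$ is small and $C$ does not depend on $\delta$. We use the following comparison.

\smallskip
$(*)$ \emph{Given $\delta$ and $T\in\N$, there are $R$ and $\eta$ with the following property for small $\eps$. Let all cells $(v',l)$ with $|v'-v|\le R$ and $t_0\le l<t_0+T$ be quiet, where $t_0\in\N_0$. Let $\tilde\rho$ solve \eqref{V}, with $\tilde\rho_{t_0}\le M$ and with $\tilde\rho_{t_0}=\sigma_{t_0}$ on the cubes $Q_{v'}$. Then $|\sigma-\tilde\rho|\le\delta/2$ on $Q_v\times[t_0,t_0+T]$.}

\smallskip
Indeed, in quiet cells $\sigma\le M$ and $|u-a*\sigma|\le C(\eta+\sqrt\eps)$. Let $f_k(t)$ be the supremum of $|\sigma_t-\tilde\rho_t|$ over the ball with centre $v$ and radius $R-\sqrt d-k$. Then $f_0\le C$ and $f_{k+1}(t)\le C\int_{t_0}^t(f_k+\eta+\sqrt\eps)\,ds$. Hence
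\begin{equation}\label{locality}
f_k\le C(CT)^k/k!+e^{CT}(\eta+\sqrt\eps),
\end{equation}
which proves $(*)$. Case (a) follows by taking $t_0=0$ and $\tilde\rho=\rho$.

In cases (b) and (c) we may assume $M\ge q+1$. Take $T$ so large that $|\rho_t-q|\le\delta/2$ for $t\ge T$, and that $Ce^{-\lambda T}\le1/2$ in \eqref{loc}. For $l\ge1$, call $(v,l)$ \emph{good} if $|\sigma_{lT}-q|\le\delta$ on $Q_v$. Call it a \emph{fault} if one of the cells in $(*)$, with $t_0=(l-1)T$, is not quiet. Each fault involves boundedly many cells, and each cell is involved in boundedly many faults. The faults are therefore $p$-sparse with $p=e^{-c/\eps}$.

By $(*)$, a site $(v,1)$ which is not a fault is good. For $l\ge2$ we apply $(*)$ with $\tilde\rho_{t_0}=q$ outside the cubes $Q_{v'}$.

In case (b), \eqref{loc} shows that $(v,l)$ is good if it is not a fault and all $(v',l-1)$ with $|v'-v|\le R$ are good. Hence $(v,l)$ fails to be good with probability at most $Cl^{d+1}p$. This is exponentially small for $l\le e^{c'/\eps}$ if $c'$ is small.

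In case (c), let $\delta$ be at most the value in Definition~\ref{def}. Increase $T$, before choosing $R$, so that the suprema in that definition are at most $\delta/2$ at $t=T$. We may also arrange that the $2\sqrt d$-neighbourhoods $H_i'$ of the half-spaces $TH_i$ have no common point. This is possible because, by Farkas' lemma, an inconsistent system of linear inequalities remains inconsistent after a small change of its constant terms. Put
\[
S_i=\{v'\in\Z^d\cap H_i':\ |v'|\le R\},
\]
with $R$ so large that these sets are non-empty. Their convex hulls have no common point.

Suppose that $(v,l)$ is not a fault and that all sites of $v+S_i$ are good at level $l-1$. Then $|\tilde\rho_{t_0}-q|\le\delta$ on $x+TH_i$ for each $x\in Q_v$, so $(v,l)$ is good. By induction, every site with $\omega(v,l)=0$ is good, where $\omega$ is the automaton of Section~\ref{s2} driven by the faults. By \eqref{toomp}, a site fails to be good with probability at most $Cp$, uniformly in $l$.

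It remains to treat $t\in[lT,(l+1)T]$. If all $(v',l)$ with $|v'-v|\le R$ are good and $(v,l+1)$ is not a fault, then $(*)$ and \eqref{loc} give $|\sigma_t-q|\le C\delta$ on $Q_v$. Times $t\le T$ are covered by case (a).
\end{proof}

\begin{proposition}\label{mom}
In each case of Theorem~\ref{main}, for every $j\ge2$ and small $\eps$,
\[
\bigl(\E|\zeta_t(\varphi)|^j\bigr)^{1/j}\le C_j\sqrt\eps\,\|\varphi\|_{2d+1},\qquad t\in I.
\]
In case {\rm(b)} the constant $c$ defining $I$ does not depend on $j$.
\end{proposition}

\begin{proof}
Let $Y$ be the supremum of the left-hand side over $t\in I$ and $\|\varphi\|_{2d+1}\le1$. It is finite by \eqref{expmom}. The Sobolev and Minkowski inequalities give
\begin{equation}\label{field}
\bigl(\E\|a*\zeta_t\|^j_{C^{d+1}(Q_v^+)}\bigr)^{1/j}\le CY.
\end{equation}
With $\varphi_s=P^*(t,s)\varphi$ we have
\[
\zeta_t(\varphi)=\int_{\X\times[0,t]}\varphi_s\,d\M+\int_0^t\mathcal R_s(\varphi_s)\,ds,
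\]
where
\begin{align*}
\mathcal R={}&\bigl[B(u)-B(\bar u)-\nabla B(\bar u)\cdot(a*\zeta)\bigr]-\rho\bigl[D(u)-D(\bar u)-\nabla D(\bar u)\cdot(a*\zeta)\bigr]\\
&-\bigl[D(u)-D(\bar u)\bigr]\zeta+\mathcal E.
\end{align*}
The first integral is a centred Poisson integral at time $0$ plus a martingale. The quadratic variation of the martingale is at most $2\eps\sum_{v,l}X(v,l)\sup\varphi_s^2$, with the supremum taken over the cell $(v,l)$. By \eqref{sob}, \eqref{prop}, \eqref{expmom} and the Burkholder--Davis--Gundy inequality, the first integral has $L^j$-norm at most $C_j\sqrt\eps$.

If $[\zeta_s]_{v'}\le\delta\le1$ for all $v'\in Q_v^+\cap\Z^d$, then
\[
[\mathcal R_s]_v\le C\delta\,\|a*\zeta_s\|_{C^{d+1}(Q_v^+)}+C\sqrt\eps.
\]
In any case $[\mathcal R_s]_v$ is bounded by an exponential of the nearby loads. By Proposition~\ref{conc} and \eqref{expmom}, the complementary event contributes at most $C_j\sqrt\eps$ to its $L^j$-norm. Using \eqref{sob}, \eqref{prop} and \eqref{field}, we obtain $Y\le C_j\sqrt\eps+C\delta Y$. Here $C$ depends neither on $j$ nor on $\delta$, so we may fix $\delta\le1/(2C)$.
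\end{proof}

\subsection{Expansion of the correlation functions}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1. Mixed moments.} For $n,j\ge0$ let $\W_{n,j}$ be the space of functions $\Phi(\bx,\by)$, $\bx\in(\X)^n$, $\by\in(\X)^j$, such that
\[
\|\Phi\|_N=\sum_{|\alpha|\le N}\iint|\partial_\by^\alpha\Phi|\,d\bx\,d\by<\infty\qquad\text{for all }N.
\]
No smoothness in $\bx$ is required, so $\W_{n,0}=L^1$. For a function $H(\bx,\zeta)$ put
\[
\langle H\rangle^n_t=\E\,\eps^n\sum_{\bx\in\ga_t^{(n)}}H\bigl(\bx,\ \eps(\ga_t\setminus\bx)-\rho_t\bigr).
\]
Let $H_\Phi(\bx,\zeta)=\int\Phi(\bx,\by)\,\zeta^{\otimes j}(d\by)$ and $\langle\Phi\rangle_t=\langle H_\Phi\rangle^n_t$. For $j=0$ we have $\langle\Phi\rangle_t=\int\Phi\,r^{(n)}_{\eps,t}\,d\bx$.

Let $G$ be the kernel of $(1-\Delta)^{-d-1}$. It is bounded, decays exponentially, and satisfies $\|G\|_{2d+1}<\infty$. With $\Psi=\prod_i(1-\Delta_{y_i})^{d+1}\Phi$,
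\begin{equation}\label{bessel}
H_\Phi(\bx,\zeta)=\int\Psi(\bx,\by)\prod_{i=1}^j(G*\zeta)(y_i)\,d\by.
\end{equation}
Lemma~\ref{palm}, Proposition~\ref{mom} and H\"older's inequality now give
\begin{equation}\label{apriori}
|\langle\Phi\rangle_t|\le C\eps^{j/2}\|\Phi\|_N,\qquad t\in I.
\end{equation}
Here and below $C$ and $N$ may depend on $n$, $j$ and $J$.

\emph{Step 2. The hierarchy.} Let $H=H_\Phi$. A jump of the process creates a tagged particle, destroys one, or changes the untagged configuration. Hence
\begin{equation}\label{exact}
\frac d{dt}\langle H\rangle^n_t=\sum_{i=1}^n\Bigl\langle\int B(\tilde u(x_i))H\,dx_i\Bigr\rangle^{n-1}_t-\sum_{i=1}^n\bigl\langle D(\tilde u(x_i))H\bigr\rangle^n_t+\langle\mathcal LH\rangle^n_t,
\end{equation}
where
\begin{align*}
\mathcal LH={}&\eps^{-1}\int B(\tilde u(y))\,[H(\zeta+\eps\delta_y)-H(\zeta)]\,dy\\
&+\eps^{-1}\int D(\tilde u(y))\,[H(\zeta-\eps\delta_y)-H(\zeta)]\,(\rho_t+\zeta)(dy)-\int H_1(y,\zeta)\,\partial_t\rho_t(y)\,dy.
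\end{align*}
The functions $H_k$ are defined by
\begin{equation}\label{Hk}
\eps^{-1}[H(\zeta\pm\eps\delta_y)-H(\zeta)]=\sum_{k=1}^j(\pm1)^k\eps^{k-1}H_k(y,\zeta),
\end{equation}
and $H_k$ has degree $j-k$ in $\zeta$. The vector $\tilde u(y)$ is the field of all particles except the one that is born or dies at $y$. It equals $\bar u_t(y)+(a*\zeta)(y)+\eps h$, where $h$ is a sum of terms $a(y-x_i)$ and, for an untagged death, of $-a(0)$. For bounded $\Phi$ with compact support, \eqref{exact} is Dynkin's formula. It extends to $\W_{n,j}$, in integrated form, by Lemma~\ref{palm} and \eqref{expmom}.

Replace $B$ and $D$ by their Taylor polynomials of degree $2J-1$ at $\bar u_t$. On $Q_v$ the error is at most $(\sup_{Q_v}|a*\zeta|+\eps)^{2J}$ times an exponential of the nearby loads. Insert \eqref{bessel} and sum over the cubes, using the decay of $G$. By \eqref{field} and the argument for \eqref{apriori}, the total error is $O(\eps^J\|\Phi\|_N)$.

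Each remaining term has the form $\eps^p\langle\mathcal T_t\Phi\rangle_t$, with a linear map $\mathcal T_t:\W_{n,j}\to\W_{n',j'}$ that does not depend on $\eps$. This map is composed of four kinds of operations:
\begin{itemize}
\item restriction to a diagonal in $\by$;
\item multiplication by a bounded function with bounded $\by$-derivatives;
\item addition of a variable $y'$ with a factor $a(y-y')$ or $a(x_i-y')$;
\item integration of one variable against a bounded function.
\end{itemize}
The possibly non-smooth density $\rho_t$ appears only in the last of these. Therefore each seminorm of $\mathcal T_t\Phi$ is bounded by a seminorm of $\Phi$, uniformly in $t$.

Give such a term the weight $j'+2p$. The two sums in \eqref{exact} produce terms of weight at least $j$. The $k$-th term of \eqref{Hk} produces terms of weight at least $j+k-2$. For $k=1$, the terms of weight $j-1$ cancel by \eqref{V}, and those of weight $j$ add up to $\int H_1(y,\zeta)\,(A_t\zeta)(dy)$. We arrive at
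\begin{equation}\label{hier}
\frac d{dt}\langle\Phi\rangle_t=\langle\mathcal D_t\Phi\rangle_t+\sum\eps^p\langle\mathcal T_t\Phi\rangle_t+O(\eps^J\|\Phi\|_N),
\end{equation}
where
\[
\mathcal D_t=-\sum_{i=1}^nD(\bar u_t(x_i))+\sum_{i=1}^jA^*_{t,y_i}.
\]
The sum in \eqref{hier} is finite, and each of its terms satisfies one of the conditions
\begin{equation}\label{tri}
n'=n-1;\qquad n'=n,\ \ j'+2p>j;\qquad n'=n,\ \ j'+2p=j,\ \ p\ge1.
\end{equation}

\emph{Step 3. Induction.} We claim that for all $n,j$ and all integers $J$ there are linear functionals $f_{p,t}$ on $\W_{n,j}$, independent of $\eps$, such that for $t\in I$
\begin{equation}\label{claim}
|f_{p,t}(\Phi)|\le C\|\Phi\|_N,\qquad\Bigl|\langle\Phi\rangle_t-\sum_{0\le p<J}\eps^pf_{p,t}(\Phi)\Bigr|\le C\eps^J\|\Phi\|_N.
\end{equation}
If $2J\le j$, this follows from \eqref{apriori} with $f_{p,t}=0$. If $n=j=0$, it is trivial. Otherwise we use induction on $(n,2J-j,j)$ in lexicographic order.

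Let $\Phi_s$, $s\le t$, solve $\partial_s\Phi_s=-\mathcal D_s\Phi_s$ with $\Phi_t=\Phi$. Since $n+j\ge1$, Lemma~\ref{lin} and the bound $D\ge m$ give $\|\Phi_s\|_N\le Ce^{-\lambda(t-s)}\|\Phi\|_N$. By \eqref{hier},
\begin{equation}\label{rec}
\langle\Phi\rangle_t=\langle\Phi_0\rangle_0+\sum\eps^p\int_0^t\langle\mathcal T_s\Phi_s\rangle_s\,ds+O(\eps^J\|\Phi\|_N),\qquad t\in I.
\end{equation}
The first term is a polynomial in $\eps$ with coefficients bounded by $C\|\Phi_0\|_N$. Indeed, at time $0$ the tagged particles contribute $\rho_0^{\otimes n}$, and the Poisson field $\zeta_0$ is centred, with joint cumulants
\begin{equation}\label{pois}
\cum\bigl(\zeta_0(\varphi_1),\dots,\zeta_0(\varphi_k)\bigr)=\eps^{k-1}\int\varphi_1\cdots\varphi_k\,\rho_0\,dx,\qquad k\ge2.
\end{equation}
To each other term of \eqref{rec} we apply \eqref{claim} with the indices $(n',j',J-p)$. By \eqref{tri}, these come earlier in the order. The time integrals are bounded because $\Phi_s$ decays exponentially. This proves \eqref{claim}.

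In cases (b) and (c), the recursion defines and bounds $f_{p,t}$ for all $t\ge0$. For $j=0$, \eqref{claim} is \eqref{expn}, by the duality between $L^1$ and $L^\infty$. By \eqref{apriori}, $f_{0,t}=0$ whenever $j\ge1$. At order zero, \eqref{exact} therefore reduces to
\[
\partial_tr^{(n)}_{0,t}(\bx)=\sum_{i=1}^n\bigl[B(\bar u_t(x_i))\,r^{(n-1)}_{0,t}(\bx\setminus x_i)-D(\bar u_t(x_i))\,r^{(n)}_{0,t}(\bx)\bigr],
\]
whose solution is $\rho_t^{\otimes n}$.

\emph{Step 4. Truncated functions.} Let $n\ge2$. The function $g^{(n)}_{\eps,t}$ is a polynomial in the correlation functions, so it has an expansion which is uniform on $I$. To prove \eqref{trunc}, it is enough to show that its coefficients of order less than $n-1$ vanish for each fixed $t$. This may be tested on products $\varphi_1\otimes\dots\otimes\varphi_n$ of smooth functions with disjoint compact supports. The integral of $g^{(n)}_{\eps,t}$ against such a product is the joint cumulant of the variables $\zeta_t(\varphi_i)$.

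More generally, let $F_i=H_{\Phi_i}(\zeta_t)$ with $\Phi_i\in\W_{0,j_i}$. We show that, on bounded time intervals,
\begin{equation}\label{cumb}
|\cum(F_1,\dots,F_n)|\le C\eps^J\prod_i\|\Phi_i\|_N,\qquad 0\le J\le n-1.
\end{equation}
If $\sum j_i\ge2J$, this follows from \eqref{bessel} and Proposition~\ref{mom}. We use induction on $J$ and, for fixed $J$, downward induction on $\sum j_i$.

At $t=0$, the formula for cumulants of products \cite{LS} expresses the left-hand side as a sum over those partitions of all the factors $\zeta_0$ which connect $F_1,\dots,F_n$. By \eqref{pois}, a block of size $k$ contributes $\eps^{k-1}$. Connectedness forces a total power of at least $n-1$.

For $t>0$ we have
\[
\frac d{dt}\cum(F_1,\dots,F_n)=\sum_{\emptyset\ne S\subset\{1,\dots,n\}}\cum\bigl(\Theta_S,(F_i)_{i\notin S}\bigr).
\]
Here $\Theta_{\{i\}}=\mathcal LF_i$. For $|S|\ge2$, $\Theta_S$ is the integral over all possible jumps of the jump rate times the product of the increments of $F_i$, $i\in S$. The identity is obtained by differentiating the formal power series $\log\E\exp\sum\lambda_iF_i$ in $t$ and taking the coefficient of $\lambda_1\cdots\lambda_n$.

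Expand as in Step~2, noting that $\Theta_S$ contains the factor $\eps^{|S|-1}$. We get the terms with $\mathcal D_t\Phi_i$, errors $O(\eps^J)$, and terms of two further types. A term of the first type is a cumulant of $n$ polynomials of larger total degree. A term of the second type is $\eps^p$, $p\ge1$, times a cumulant of at least $n-p$ polynomials. Both are $O(\eps^J)$ by induction. Removing the terms with $\mathcal D_t$ as in \eqref{rec}, we obtain \eqref{cumb}.
\end{proof}

\subsection{Stationary equation}

\begin{theorem}\label{stat}
Let $q$ be stable and eroding. For small $\eps$ there is a translation invariant probability measure $\mu_\eps$ on $\Gamma$ such that
\[
\int L_\eps F\,d\mu_\eps=0\qquad\text{for all }F(\ga)=e^{-\ga(\varphi)},\quad0\le\varphi\in C_c(\X).
\]
Its rescaled correlation functions satisfy \eqref{expn} and \eqref{trunc}, with the coefficients $\lim_{t\to\infty}r^{(n)}_{p,t}$ computed for $\rho_0\equiv q$. The leading coefficient is $q^n$.
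\end{theorem}

\begin{proof}
For $\rho_0\equiv q$, the operators in \eqref{hier} do not depend on time. The induction of Step~3 then shows that the coefficients converge in norm as $t\to\infty$.

By \eqref{expmom}, the time averages of the laws of $\ga_t$ are tight in the space of counting measures. Let $\mu_\eps$ be a limit point. The function $L_\eps F$ is vaguely continuous and, by \eqref{expmom}, uniformly integrable. Dynkin's formula therefore gives the stationary equation. The factorial moment measures converge as well, so \eqref{expn} passes to the limit. In particular, the second factorial moment measure has a density, so $\mu_\eps$ is concentrated on $\Gamma$. The coefficients of $g^{(n)}$ of order less than $n-1$ vanish for every $t$, hence also in the limit. This gives \eqref{trunc}.
\end{proof}

\subsection{Examples}

Theorem~\ref{main}(a) applies to Examples~1 and~2 for all values of the parameters. We now consider long times.

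\setcounter{example}{0}
\begin{example}[revisited]
Suppose that $\hat\phi\ge0$. We show that \emph{case {\rm(c)} holds for every $z>0$, every $s\in[0,1]$ and every bounded $\rho_0$.} Equation \eqref{V} reads $\partial_t\rho=e^{s\bar u}(ze^{-\bar u}-\rho)$. It has a unique constant solution $q=z\exp\{-q\int\phi\}$. This solution is stable, because the symbol of $A_q$ is $-D_q(1+q\hat\phi)$.

Let $\rho_0\le M$. Then $c\le\rho_t\le C$ for $t\ge1$, with constants depending on $M$. Put $f=\rho-q$ and $h=\log(\rho/q)+\phi*f$. Since $h=\log\rho-\log(ze^{-\bar u})$, we have $\partial_t\rho=-bh$ for a function $b$ with $c\le b\le C$. For $w(x)=e^{-\beta|x-x_0|}$, $\beta\le1$, consider
\[
\mathcal H=\int w^2\bigl(\rho\log(\rho/q)-f\bigr)\,dx+\frac12\int wf\ \phi*(wf)\,dx.
\]
It is comparable to $\|wf\|^2$, where $\|\cdot\|$ is the $L^2$-norm. Since $\|\phi*(wf)-w\,\phi*f\|\le C\beta\|wf\|$ and $\hat\phi\ge0$, we get
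\[
\frac{d\mathcal H}{dt}\le-c\|wh\|^2+C\beta\|wh\|\,\|wf\|,\qquad\int w^2hf\,dx\ge(c-C\beta)\|wf\|^2.
\]
For small $\beta$ the second inequality gives $\|wh\|\ge c\|wf\|$, and then $\mathcal H$ decays exponentially, uniformly in $x_0$. Hence $\phi*f\to0$ uniformly. By the equation, $\rho_t\to q$ uniformly in $x$ and in $\rho_0\le M$. Thus $q$ is eroding.
\end{example}

\setcounter{example}{2}
\begin{example}[bistable dynamics]\label{bi}
Let $\ell=1$ and $D\equiv1$, and let $a$ be an even probability density. Let $B$ be bounded, with $B(0)>0$ and $B'>0$. Suppose that $B(q)=q$ has exactly three solutions $q_-<q_0<q_+$, that $B'(q_\pm)<1<B'(q_0)$, and that
\begin{equation}\label{maxwell}
\int_{q_-}^{q_+}(B(q)-q)\,dq>0.
\end{equation}
Since $|\hat a|\le1$, both $q_-$ and $q_+$ are stable.
\end{example}

\begin{theorem}\label{bist}
In Example~\ref{bi} the state $q_+$ is eroding. Moreover, there is $C$ such that, for every $\rho_0$ and small $\eps$,
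\[
r^{(1)}_{\eps,t}\ge q_0\qquad\text{for all }t\ge e^{C/\eps}.
\]
\end{theorem}

Thus for $\rho_0\equiv q_-$ the expansion holds until time $e^{c/\eps}$ and fails after time $e^{C/\eps}$. In this class, the expansion around a stable state is uniform in time if and only if the state is eroding.

\begin{proof}
\emph{A strict subsolution.} As in the theory of reaction-diffusion equations \cite{AW}, we first construct a subsolution with compact support. For small $\eta\in(0,B(0))$, the function $\tilde B=B-\eta$ has the same properties as $B$, with fixed points $\tilde q_-<\tilde q_0<\tilde q_+$. Here $\tilde q_0>q_0$ and $\tilde q_+<q_+$.

On a closed cube $\La$, solve $\partial_t\psi_t=\tilde B(a*\psi_t)-\psi_t$ with $\psi_0=\tilde q_+$, setting $\psi_t=0$ outside $\La$. The solution decreases to a function $\psi$ with $\psi=\tilde B(a*\psi)$ on $\La$. Let $W'(q)=\tilde B^{-1}(q)-q$. The functional
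\[
\int_\La W(\psi_t)\,dx+\frac12\int\psi_t\,(\psi_t-a*\psi_t)\,dx
\]
has derivative $\int_\La(\tilde B^{-1}(\psi_t)-a*\psi_t)\,\partial_t\psi_t\,dx\le0$, and its second term is non-negative. Hence $\int_\La W(\psi)\,dx\le|\La|W(\tilde q_+)+C|\partial\La|$. The minimum of $W$ on $[\tilde B(0),\tilde q_0]$ is $W(\tilde q_-)$, and
\[
W(\tilde q_-)-W(\tilde q_+)=\int_{\tilde q_-}^{\tilde q_+}(\tilde B(q)-q)\,dq>0.
\]
For large $\La$ we conclude that $q_*:=\max\psi>q_0$. Also $\psi\le B(a*\psi)-\eta\le q_+-\eta$ everywhere. By uniform continuity there is $h>0$ such that
\begin{equation}\label{sub}
\psi(\cdot-y)\le B(a*\psi)-\tfrac34\eta,\qquad|y|\le h.
\end{equation}

\emph{Erosion.} Equation \eqref{V} preserves order. If $\rho_0\ge\psi$, then $\rho_t\ge\psi$, and so $\rho_t\ge(1-e^{-t})B(a*\psi)$. By \eqref{sub}, after a fixed time $\rho_t$ dominates $\psi(\cdot-y)$ for all $|y|\le h$. Iterating, we find $c_*>0$ such that $\rho_t\ge q_*$ on $\{|x|\le3c_*t\}$ for large $t$.

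Spatially constant solutions starting above $q_0$ tend to $q_+$. Over a fixed time, the influence of distant initial values is small, as in \eqref{locality}. Comparison from below and from above now shows that $\rho_t\to q_+$ uniformly on $\{|x|\le2c_*t\}$, and uniformly in $\psi\le\rho_0\le M$. Definition~\ref{def} is therefore satisfied with $\delta=\eta$ and the half-spaces $\{\pm x_1\ge c_*\}$.

\emph{Nucleation.} Since $D\equiv1$, each proposal has an exponential lifetime which does not depend on the process. Proposals of height at most $\eta/2$ are always accepted, and we call them spontaneous. For $k\in\Z$ let $\psi_k=\psi(\cdot-khe_1)$. A $k$-proposal is one with $\eta/2<\vartheta\le\eta/2+\psi_k(x)$. Choose $\eta'>0$ with $\eta'\max_{[0,q_+]}B'\le\eta/4$, and $T$ with $e^{-T}q_+\le\eta'/2$.

Let $\mathcal A(k,l)$ be the event that $B(u_{s-})\ge\psi_k+\eta/2$ everywhere, for all $s\in(lT,(l+1)T]$. Let $\mathcal G(k,l)$ be the following event: for all $s\in((l+1)T,(l+2)T]$, the $k$-proposals made in $(lT,s)$ whose lifetimes reach $s$ would, if accepted, create a field at least $a*\psi_k-\eta'$ everywhere. By the law of large numbers for Poisson processes, $\PP(\mathcal G(k,l))\to1$ as $\eps\to0$. These events have a finite range of dependence, and they do not involve the spontaneous proposals.

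On $\mathcal A(k,l)\cap\mathcal G(k,l)$, consider the $k$-proposals of the next time interval in their order. By \eqref{sub} and induction, all of them are accepted, and $B(u_{s-})\ge B(a*\psi_k)-\eta/4$ throughout that interval. Hence $\mathcal A(k\pm1,l+1)$ hold.

Apply Theorem~\ref{toom} on $\Z$, with $S_1=\{1\}$, $S_2=\{-1\}$, and with faults where $\mathcal G$ fails. With probability $1-o(1)$, uniformly in $l$, there is a nearest-neighbour path $k_1,\dots,k_l=0$ such that all events $\mathcal G(k_i,i)$ hold. Choose one without looking at the spontaneous proposals.

For each $i$, the spontaneous proposals made in $((i-1)T,iT]$ and living beyond $(i+1)T$ create a field at least $q_+$ on $\supp\psi_{k_i}$ with probability at least $e^{-C/\eps}$. Indeed, it suffices to have $C/\eps$ of them in each of finitely many small cubes. Given the path, these $l$ events are independent. Each of them implies $\mathcal A(k_i,i)$, and hence $\mathcal A(0,l)$. Thus
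\[
\PP(\mathcal A(0,l))\ge1-o(1)-(1-e^{-C/\eps})^l.
\]
Translating the construction, we get $\E B(u_s(x))\ge q_*-o(1)$ for all $x$ and all $s\ge e^{2C/\eps}$. Finally,
\[
r^{(1)}_{\eps,t}(x)=e^{-t}\rho_0(x)+\int_0^te^{-(t-s)}\,\E B(u_s(x))\,ds,
\]
and the theorem follows.
\end{proof}

\begin{example}[majority rule]\label{maj}
This is a continuum version of Toom's rule \cite{Toom}. Let $d\ge2$, and let $e_1,e_2,e_3$ be unit vectors with zero sum. Let $a_i$ be a probability density supported within distance $1/8$ of $e_i/2$. Take $D\equiv1$ and a bounded $B$ such that, for $q\in\{1,2\}$, $B(u)=q$ whenever two coordinates of $u$ lie within $1/4$ of $q$. Both constants are stable, since $V_q=0$.

Suppose that $\rho_0\le M$ and $|\rho_0-q|\le1/4$ on $\{x\cdot e_i\ge0\}$. At any point of $\{x\cdot e_i\ge-1/8\}$, two of the three averages involve only the first half-space. Hence $\partial_t\rho=q-\rho$ on the larger half-space, for all times. After a time depending on $M$ the argument can be repeated there. So both constants are eroding, with the half-spaces $\{x\cdot e_i\ge c\}$ for a small $c>0$. Theorem~\ref{stat} gives two different stationary measures, with rescaled densities $1+O(\eps)$ and $2+O(\eps)$.
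\end{example}

\end{document}
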